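\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Ai}{A_{\infty}}
\newcommand{\wt}{\widetilde}

\title{A short proof of the Kontsevich--Soibelman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich and Soibelman conjectured that $\Ai$-pre-categories, in which morphisms and products are given only along transversal sequences of objects, have the same quasi-equivalence classes as $\Ai$-categories. Efimov proved this for essentially small pre-categories over a field, using Hochschild cohomology and obstruction theory.

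We give a short direct proof. A DG category is defined by explicit generators, and a single module construction shows that it is quasi-equivalent to the given pre-category.

With one more lemma, the same proof applies to essentially small pre-categories over any graded commutative ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Floer complexes of Lagrangian submanifolds, and the higher products between them, are at first defined only under transversality assumptions. Kontsevich and Soibelman \cite{KS} axiomatized the resulting structure as an $\Ai$-pre-category. In place of identity morphisms it has an extension property: any object can be moved, within its quasi-isomorphism class, into general position with respect to finitely many transversal sequences. An $\Ai$-category is a pre-category in which every sequence is transversal, and one expects that up to quasi-equivalence there are no other examples.

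\begin{conj}\label{conj}(\cite[Conjecture 4]{KS}, as formulated in \cite{E}) Over a graded commutative ring $k,$ the classification of $\Ai$-pre-categories up to quasi-equivalence coincides with that of $\Ai$-categories with strict (or weak) identity morphisms.
\end{conj}

Our aim is to give a simple proof of the following result of Efimov.

\begin{theo}\label{intro_main}(\cite{E}) If $k$ is a field, then Conjecture \ref{conj} holds for essentially small $\Ai$-(pre-)categories.
\end{theo}

The proof in \cite{E} passes to minimal models and introduces Hochschild cohomology of graded pre-categories. It establishes the invariance of this cohomology by means of simplicial local systems, and then runs two obstruction arguments, one for $\Ai$-structures and one for $\Ai$-functors. We use none of these steps.

Instead, for a small pre-category $\cC$ we take the cobar construction of its transversal bar construction, and freely adjoin a homotopy inverse to each quasi-isomorphism. This gives a DG category $\cD$ with an $\Ai$-functor $\iota:\cC\to\cD.$ A morphism $z:X\to Y$ of $\cD$ involves only finitely many transversal sequences. So there is a quasi-isomorphism $w:Z\to X$ with $Z$ transversal to all of them. Then $z$ acts on the cone of $\cC(Z,-)\to\cD(Z,-),$ and applying $z$ to $w$ shows that $\iota$ is both injective and surjective on cohomology.

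The ingredients have precedents. The idea of defining Fukaya categories by localization is due to Abouzaid and Seidel, see \cite[Section 3.5]{GPS}. The closest application to our problem is by Hanlon \cite[Proposition A.8]{H}, who replaces a \emph{left-ordered} pre-category with a quasi-equivalent localization. The cobar construction of the bar construction is the usual DG envelope of an $\Ai$-category, see \cite{L-H}. Our generators for a homotopy inverse are Kontsevich's, as presented by Drinfeld \cite[3.7]{D}, and it is standard to study a localization through the modules which invert the given morphisms. Choosing one object transversal to all the sequences in a finite expression is the idea of the Sublemma in \cite{E}, and our reduction to small pre-categories elaborates the one given there. The new point is that these ingredients suffice for an arbitrary pre-category, with no ordering of objects and no general theory of localization.

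Our argument needs a field at only one place, which leads to a second result.

\begin{theo}\label{intro_ring} Conjecture \ref{conj} holds for essentially small $\Ai$-(pre-)categories over every graded commutative ring.
\end{theo}

The case of commutative rings is described as open by Mamaev \cite{M}, who constructs $\Ai$-categories from pre-categories equipped with systems of strict units.

Section \ref{prelim} fixes definitions and signs.

Section \ref{main} proves Theorem \ref{intro_main}. Subsection \ref{small} disposes of the set theory, and Subsection \ref{envelope} defines $\cD.$ The module is constructed in Subsection \ref{mainlemma}. In Subsection \ref{comparison} we deduce that $\iota$ is a quasi-equivalence, and in Subsection \ref{proof} we obtain the bijection.

Section \ref{rings}, which is not needed for Theorem \ref{intro_main}, proves Theorem \ref{intro_ring}.

\section{Preliminaries on $\Ai$-pre-categories}
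\label{prelim}

Until Section \ref{rings}, $k$ is a field. Gradings are by $\Z$ or by $\Z/2,$ and we use the Koszul sign rule. We write $sV=V[1],$ so that $|sa|=|a|-1.$ Composition is written from right to left. The definitions are those of \cite{KS} and \cite{E}, in bar notation.

\subsection{Pre-categories and functors}

Suppose given a class of objects and a class of finite non-empty sequences of objects, called \emph{transversal}, which contains all one-term sequences and is closed under taking subsequences. Suppose also given a graded space $\cC(X,Y)$ for each transversal pair $(X,Y).$ A \emph{word} of length $n\geq 1$ along a transversal sequence $(X_0,\dots,X_n)$ is a tensor
\[
c=x_n\otimes\dots\otimes x_1,\qquad x_i\in s\cC(X_{i-1},X_i)\text{ homogeneous}.
\]
Sums involving $c'$ and $c''$ run over all cuts $c=c'\otimes c''$ into two non-empty words. All maps defined on words are linear.

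\begin{defi} A non-unital $\Ai$-pre-category $\cC$ consists of the data above and of degree $1$ maps $b_n,$ sending words along $(X_0,\dots,X_n)$ to $s\cC(X_0,X_n),$ such that $\beta b=0.$ Here $\beta(c)=b_n(c)$ for $c$ of length $n,$ and
\[
b=\sum 1^{\otimes i}\otimes b_j\otimes 1^{\otimes l}.
\]
\end{defi}

Each term of $bc$ is a word along a subsequence, so this makes sense. The condition $\beta b=0$ is equivalent to $b^2=0.$ The differential and the product are given by $b_1(sa)=-s\,m_1(a)$ and $b_2(sa\otimes sa')=(-1)^{|a|}s\,m_2(a,a').$

\begin{defi} A cocycle $w\in\cC(X,Y)$ of degree $0$ is a quasi-isomorphism if
\[
m_2(w,\cdot):\cC(Z,X)\to\cC(Z,Y),\qquad m_2(\cdot,w):\cC(Y,Z')\to\cC(X,Z')
\]
are quasi-isomorphisms whenever $(Z,X,Y),$ respectively $(X,Y,Z'),$ is transversal. Objects joined by a chain of quasi-isomorphisms are called quasi-isomorphic.

We call $\cC$ an $\Ai$-pre-category if it has the extension property: given an object $X$ and finitely many transversal sequences $S_i,$ there are quasi-isomorphisms $X_-\to X$ and $X\to X_+$ for which all $(X_-,S_i,X_+)$ are transversal.

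It is small if its objects form a set, and essentially small if some set of objects meets every quasi-isomorphism class.
\end{defi}

\begin{defi} An $\Ai$-functor $F:\cC\to\cC'$ consists of a map on objects preserving transversality, and of degree $0$ maps $f$ from words along $(X_0,\dots,X_n)$ to $s\cC'(FX_0,FX_n),$ such that
\[
f(bc)=\sum_{l\geq 1}\ \sum_{c=c_1\otimes\dots\otimes c_l}\beta\bigl(f(c_1)\otimes\dots\otimes f(c_l)\bigr).
\]
The chain maps $F_1,$ defined by $sF_1(a)=f(sa),$ are required to preserve quasi-isomorphisms.

We call $F$ a quasi-equivalence if all the maps $F_1$ are quasi-isomorphisms of complexes, and every object of $\cC'$ is quasi-isomorphic to some $FX.$
\end{defi}

On cohomology, $F_1$ respects $m_2$ along transversal triples. Two pre-categories are \emph{quasi-equivalent} if they are joined by a finite chain of quasi-equivalences, going in either direction.

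\subsection{$\Ai$-categories and DG categories}

An $\Ai$-category with \emph{weak identities} is a non-unital $\Ai$-pre-category $\cA$ in which all sequences are transversal and whose cohomology $H(\cA)$ has identity morphisms. Its quasi-isomorphisms are the cocycles invertible in $H^0(\cA).$ Hence it has the extension property, and a quasi-equivalence between two such categories is an $\Ai$-functor inducing an equivalence of the graded cohomology categories.

Identities $1_X$ are \emph{strict} if they are units for $m_2$ and $b_n,$ $n\ne2,$ vanishes on words containing some $s1_X.$ A functor is \emph{strictly unital} if $F_1(1_X)=1_{FX}$ and $f$ vanishes on words of length $>1$ containing some $s1_X.$ Quasi-equivalence classes of $\Ai$-categories are defined by chains of $\Ai$-categories. In the strict case, all the categories and functors in a chain must be strictly unital.

A DG category $\cA$ is an $\Ai$-category with strict identities, with $m_1=d$ and $b_n=0$ for $n\geq3.$ For a functor $\cC\to\cA$ write $f=s\tau,$ so that $\tau$ has degree $1.$ The functor equation becomes
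\begin{equation}\label{MC}
d\tau(c)+\tau(bc)+\sum(-1)^{|c'|}\tau(c')\tau(c'')=0.
\end{equation}

The only external result used in Section \ref{main} is the Yoneda lemma, and it is needed only for the strict version of the theorem. See \cite[Theorem 9.1]{F}, \cite[Chapter 7]{L-H}, and also Subsection \ref{ringproof} below.

\begin{prop}\label{yoneda} A small $\Ai$-category $\cA$ with strict identities admits a strictly unital quasi-equivalence $\cA\to\cA^{dg}$ to a small DG category.
\end{prop}

\section{Main Theorem}
\label{main}

Here is the precise form of Theorem \ref{intro_main}.

\begin{theo}\label{main_theo} Regarding $\Ai$-categories as $\Ai$-pre-categories gives a bijection from the quasi-equivalence classes of essentially small $\Ai$-categories with weak (resp. strict) identities to the quasi-equivalence classes of essentially small $\Ai$-pre-categories.
\end{theo}

\subsection{Reduction to small pre-categories}
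\label{small}

\begin{lemma}\label{shrink} Let $\cC_0,\dots,\cC_n,$ $n\geq0,$ be $\Ai$-pre-categories joined by a chain of quasi-equivalences, with $\cC_0$ and $\cC_n$ essentially small. Then the chain restricts to a chain of quasi-equivalences between small full $\Ai$-sub-pre-categories $\cC_i^{\circ}\subset\cC_i,$ such that the inclusions $\cC_0^{\circ}\to\cC_0$ and $\cC_n^{\circ}\to\cC_n$ are quasi-equivalences.
\end{lemma}

\begin{proof} Take sets $T_i$ of objects of $\cC_i,$ with $T_0$ and $T_n$ meeting every quasi-isomorphism class. Enlarge them by adding:

1) objects $X_{\pm}$ for each $X\in T_i$ and each finite family of transversal sequences in $T_i;$

2) for each degree $0$ cocycle between objects of $T_i$ which is not a quasi-isomorphism in $\cC_i,$ an object $Z$ or $Z'$ showing that it is not;

3) for each functor $F:\cC_i\to\cC_j$ of the chain, the objects of $F(T_i),$ and also, for each $Y\in T_j,$ an object $X$ of $\cC_i$ and the objects of a chain of quasi-isomorphisms joining $FX$ to $Y.$

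Repeat this countably many times and let $\cC_i^{\circ}$ be spanned by the union. By 2), a morphism of $\cC_i^{\circ}$ is a quasi-isomorphism there if and only if it is one in $\cC_i.$ Now 1) gives the extension property, and 3) shows that the functors restrict to quasi-equivalences. The last assertion holds by the choice of $T_0$ and $T_n.$
\end{proof}

\subsection{The DG envelope}
\label{envelope}

Let $\cC$ be a small $\Ai$-pre-category. Define $\cD=\cD(\cC)$ to be the graded $k$-linear category, with the same objects as $\cC,$ freely generated by:

1) morphisms $t(c):X_0\to X_n$ of degree $|c|+1,$ depending linearly on the word $c,$ for each transversal sequence $(X_0,\dots,X_n),$ $n\geq1;$

2) for each quasi-isomorphism $w:X\to Y$ in $\cC,$ four morphisms
\[
u_w:Y\to X,\qquad p_w:X\to X,\qquad q_w:Y\to Y,\qquad r_w:X\to Y
\]
of degrees $0,-1,-1,-2.$

Write $\bar a=t(sa)$ for $a\in\cC(X,Y).$ Define a derivation $d$ of $\cD$ by
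\begin{gather}
d\,t(c)=-t(bc)-\sum(-1)^{|c'|}t(c')t(c''),\label{dt}\\
du_w=0,\quad dp_w=u_w\bar w-1_X,\quad dq_w=1_Y-\bar wu_w,\quad dr_w=-\bar wp_w-q_w\bar w.\label{dw}
\end{gather}
Formula \eqref{dt} is the usual cobar differential. Its square vanishes because $b^2=0,$ cutting words is coassociative, and $b$ is a coderivation for it. Since $d\bar w=0,$ we also have $d^2=0$ on the generators in \eqref{dw}. So $\cD$ is a DG category.

By \eqref{dt}, $t$ satisfies \eqref{MC}. By \eqref{dw}, each $\bar w$ is invertible in $H^0(\cD).$ We therefore have an $\Ai$-functor
\[
\iota:\cC\to\cD,\qquad \iota X=X,\qquad \iota_1(a)=\bar a.
\]

The equations \eqref{dw} have a simple meaning. If $\bar w:V_X\to V_Y$ is a chain map, then maps $u_w,p_w,q_w,r_w$ between these complexes satisfy \eqref{dw} exactly when
\begin{equation}\label{matrix}
\begin{pmatrix}q_w&r_w\\u_w&p_w\end{pmatrix}
\quad\text{is a contracting homotopy of the cone}\quad
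\left(V_Y\oplus V_X[1],\begin{pmatrix}d&\bar w\\0&-d\end{pmatrix}\right).
\end{equation}

For an object $Z,$ let $\cD_Z\subset\cD$ be the following subcategory. Its objects are those $X$ for which $(Z,X)$ is transversal. It is generated by the $t(c)$ with $c$ along a sequence $S$ such that $(Z,S)$ is transversal, and by $u_w,p_w,q_w,r_w$ for the quasi-isomorphisms $w:X\to Y$ such that $(Z,X,Y)$ is transversal. It is free on these generators, and it is closed under $d.$

\subsection{Main Lemma}
\label{mainlemma}

By a $\cD_Z$-module we mean a DG functor from $\cD_Z$ to complexes. One example is $\cD(Z,-),$ with the action by composition. The next lemma extends this action to the cone of $\iota_1.$

\begin{lemma}\label{module} For every object $Z,$ the complexes
\[
E(X)=\cD(Z,X)\oplus s\cC(Z,X),\qquad d(y,x)=(dy+t(x),\,b_1x),
\]
admit a structure of $\cD_Z$-module which contains $\cD(Z,-)$ as a submodule, and in which $t(c)$ acts by
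\[
\sigma(c)(y,x)=\bigl(t(c)y+t(c\otimes x),\ \beta(c\otimes x)\bigr).
\]
\end{lemma}

\begin{proof} Since $\cD_Z$ is free, it suffices to let its generators act compatibly with \eqref{dt} and \eqref{dw}. Compatibility with \eqref{dt} means that the operator
\[
d\,\sigma(c)+(-1)^{|c|}\sigma(c)\,d+\sigma(bc)+\sum(-1)^{|c'|}\sigma(c')\sigma(c'')
\]
is zero. On $(y,0)$ this is \eqref{dt} itself. Since
\[
b(c\otimes x)=\beta(c\otimes x)+(-1)^{|c|}c\otimes b_1x+bc\otimes x+\sum(-1)^{|c'|}c'\otimes\beta(c''\otimes x),
\]
the value of the operator on $(0,x)$ has second component $\beta b(c\otimes x)=0,$ and first component
\[
d\,t(c\otimes x)+t(b(c\otimes x))+(-1)^{|c|}t(c)t(x)+\sum(-1)^{|c'|}t(c')t(c''\otimes x).
\]
This vanishes by \eqref{dt} for the word $c\otimes x.$

Now let $w:X\to Y$ be a quasi-isomorphism with $(Z,X,Y)$ transversal, and let $K$ be the cone of $\sigma(sw):E(X)\to E(Y).$ It contains the cone $K'$ of $\bar w:\cD(Z,X)\to\cD(Z,Y).$ Composition with the matrix in \eqref{matrix} is a contracting homotopy $h$ of $K'.$ The quotient $K/K'$ is, up to shift, the cone of
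\[
m_2(w,\cdot):\cC(Z,X)\to\cC(Z,Y).
\]
It is acyclic, and hence contractible because $k$ is a field.

If $\rho:K\to K'$ is the obvious projection of graded spaces, then $dh\rho+h\rho d$ is a chain map $K\to K'$ which is the identity on $K'.$ Thus $K\cong K'\oplus K/K'$ as a complex, and $h$ extends to a contracting homotopy of $K.$ Let $u_w,p_w,q_w,r_w$ act by its four entries. They satisfy \eqref{dw} by \eqref{matrix}, and on $\cD(Z,-)$ they act by composition.
\end{proof}

\subsection{Comparison Theorem}
\label{comparison}

\begin{theo}\label{iota} For every small $\Ai$-pre-category $\cC,$ the functor $\iota:\cC\to\cD(\cC)$ is a quasi-equivalence.
\end{theo}

\begin{proof} The functor is the identity on objects. Fix a transversal pair $(X,Y).$ Any $z\in\cD(X,Y)$ is a finite expression in the generators. So the extension property gives a quasi-isomorphism $w:Z\to X$ such that
\begin{equation}\label{choice}
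(Z,X,Y)\text{ is transversal},\qquad z\in\cD_Z(X,Y).
\end{equation}
In particular, $m_2(\cdot,w):\cC(X,Y)\to\cC(Z,Y)$ is a quasi-isomorphism. Let $E$ be the module of Lemma \ref{module} for this $Z.$

\smallskip
\noindent{\bf Injectivity.} Let $a\in\cC(X,Y)$ be a cocycle with $\bar a=dz,$ and choose $w$ as in \eqref{choice}. Then $\bar a$ acts by zero on the cohomology of the quotient module $E/\cD(Z,-)=s\cC(Z,-).$ It sends the cocycle $sw$ to $\pm s\,m_2(a,w).$ Hence $m_2(a,w)$ is a coboundary, and therefore so is $a.$

\smallskip
\noindent{\bf Surjectivity.} Let $z\in\cD(X,Y)$ be a homogeneous cocycle, and choose $w$ as in \eqref{choice}. In $E(X)$ we have $d(0,sw)=(\bar w,0).$ Define $y$ and $a'\in\cC(Z,Y)$ by
\[
(-1)^{|z|}z\cdot(0,sw)=(y,sa').
\]
Applying $d$ gives $(z\bar w,0)=(dy+\bar a',\,b_1sa').$ So $a'$ is a cocycle, and $[z][\bar w]=[\bar a']$ in $H(\cD).$ Choose a cocycle $a\in\cC(X,Y)$ with $[m_2(a,w)]=[a'].$ Then $[z][\bar w]=[\bar a][\bar w].$ Since $[\bar w]$ is invertible, $[z]=[\bar a].$
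\end{proof}

\subsection{Proof of Main Theorem}
\label{proof}

\begin{lemma}\label{factor} Let $G:\cC\to\cA$ be a quasi-equivalence from a small $\Ai$-pre-category to a DG category. Then $G=G'\iota$ for a DG functor $G':\cD(\cC)\to\cA,$ and $G'$ is a quasi-equivalence.
\end{lemma}

\begin{proof} Let $\tau$ be the solution of \eqref{MC} given by $G.$ Put $G'X=GX$ and $G'(t(c))=\tau(c).$ For a quasi-isomorphism $w,$ the morphism $g=G_1(w)$ is invertible in $H^0(\cA).$ Choose $u,p,q'$ with
\[
du=0,\qquad dp=ug-1,\qquad dq'=1-gu.
\]
Then $gp+q'g$ is a cocycle. As $[g]$ is invertible, $gp+q'g=\eta g-dr$ for some cocycle $\eta$ and some $r.$ Send $u_w,p_w,q_w,r_w$ to $u,\,p,\,q'-\eta,\,r.$ This respects \eqref{dw}, so we get a DG functor with $G'\iota=G.$

By Theorem \ref{iota}, $G'$ is a quasi-isomorphism on $\cD(X,Y)$ for transversal $(X,Y).$ An arbitrary pair reduces to this case by composing with $\bar w,$ where $w:Z\to X$ is a quasi-isomorphism and $(Z,Y)$ is transversal. Finally, $G'$ is essentially surjective because $G$ is.
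\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theo}] For an essentially small pre-category $\cC,$ Lemma \ref{shrink} with $n=0$ and Theorem \ref{iota} give quasi-equivalences
\[
\cC\longleftarrow\cC^{\circ}\longrightarrow\cD(\cC^{\circ}).
\]
The last term has strict identities, so our map is surjective in both versions.

Now let two essentially small $\Ai$-categories be the ends of a chain $\cC_0,\dots,\cC_n$ of quasi-equivalences of pre-categories. By Lemma \ref{shrink} we may assume that all $\cC_i$ are small; note that the inclusion of a full subcategory preserves strict identities. For each functor $F:\cC_i\to\cC_j$ of the chain, Lemma \ref{factor} applied to $\iota F$ gives a DG quasi-equivalence $\cD(\cC_i)\to\cD(\cC_j).$

It remains to join a small $\Ai$-category $\cA$ to $\cD(\cA).$ For weak identities, use $\iota.$ For strict identities, Proposition \ref{yoneda} and Lemma \ref{factor} give strictly unital quasi-equivalences
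\[
\cA\longrightarrow\cA^{dg}\longleftarrow\cD(\cA).\qedhere
\]
\end{proof}

\section{$\Ai$-pre-categories over a ring}
\label{rings}

From now on $k$ is any graded commutative ring, and graded spaces are replaced by graded $k$-modules. We prove Theorem \ref{main_theo} in this generality, which is the precise meaning of Theorem \ref{intro_ring}.

\subsection{Semi-free models}

A complex is \emph{semi-free} if it has a well-ordered homogeneous basis such that the differential of each basis element lies in the span of the earlier ones. We use three standard facts, see \cite[Section 13]{D} and \cite[Section 3]{K}. Every complex receives a surjective quasi-isomorphism from a semi-free one. Shifts, cones and tensor products of semi-free complexes are semi-free. If $P$ is semi-free and $N$ is acyclic, then $\Hom(P,N)$ is acyclic; in particular, an acyclic semi-free complex is contractible.

Call a pre-category semi-free if all its morphism complexes are. The next lemma is the usual lifting argument, carried out along transversal sequences.

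\begin{lemma}\label{resolve} For every small $\Ai$-pre-category $\cC$ there is a semi-free $\Ai$-pre-category $\wt\cC,$ with the same objects and transversal sequences, and a quasi-equivalence $\pi:\wt\cC\to\cC.$ They can be chosen so that every quasi-equivalence $G:\cE\to\cC$ from a small semi-free pre-category lifts to a quasi-equivalence $\cE\to\wt\cC.$ If $\cC$ is an $\Ai$-category with weak identities, so is $\wt\cC.$
\end{lemma}

\begin{proof} Choose surjective quasi-isomorphisms $\pi:s\wt\cC(X,Y)\to s\cC(X,Y)$ with semi-free sources. This defines $\tilde b_1,$ and the kernels of $\pi$ are acyclic. The words along a fixed sequence span a semi-free complex $P,$ whose tensor product differential we denote by $\partial.$

We construct $\tilde b_n$ with $\pi\tilde b_n=b_n\pi^{\otimes n}$ by induction. Let $n\geq2,$ and suppose that $\tilde b^2=0$ on words of length $<n.$ For each transversal $(X_0,\dots,X_n),$ first take any lift $\tilde b_n$ of $b_n\pi^{\otimes n},$ and let $R$ be the restriction of $\tilde b^2$ to $P.$ Since $\tilde b^2$ is a coderivation, $R$ takes values in words of length one, and $\pi R=0.$ Since $\tilde b$ commutes with $\tilde b^2,$ we have $\tilde b_1R=R\partial.$ So $R$ is a cocycle of the acyclic complex $\Hom(P,\ker\pi).$ Write $R=\tilde b_1\kappa+\kappa\partial$ in this complex, and replace $\tilde b_n$ by $\tilde b_n-\kappa.$ Then $R$ becomes zero.

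The components $g_n$ of $G$ are lifted in the same way, starting from $n=1.$ Take any $\tilde g_n$ with $\pi\tilde g_n=g_n.$ Let $\hat g$ be the map on words given by
\[
\hat g(c)=\sum\tilde g(c_1)\otimes\dots\otimes\tilde g(c_l),
\]
summed over all cuts of $c,$ and put $R=\tilde b\hat g-\hat gb.$ Suppose that $R$ vanishes on words of length $<n.$ Then on words of length $n$ it takes values in words of length one, and $\pi R=0.$ There it is a cocycle, because $\tilde bR+Rb=0.$ Write $R=\tilde b_1\kappa-\kappa\partial$ with $\pi\kappa=0,$ and replace $\tilde g_n$ by $\tilde g_n-\kappa.$

Finally, $\pi$ identifies the cohomology of $\wt\cC$ and of $\cC$ together with their products, and it is surjective on cocycles. In particular, a cocycle $w$ of $\wt\cC$ is a quasi-isomorphism if and only if $\pi(w)$ is. This gives the extension property for $\wt\cC$ and all the remaining assertions.
\end{proof}

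\subsection{Proof of Theorem \ref{intro_ring}}
\label{ringproof}

First, Proposition \ref{yoneda} holds over $k,$ for the following standard reason. Let $\cA^{dg}$ be the DG category of the $\Ai$-modules $\cA(-,X).$ An element of $\cA^{dg}(X,Y)$ is a linear map $\varphi$ sending words along each sequence $(Z,\dots,X)$ to $s\cA(Z,Y).$ The Yoneda functor is given by $\tau(c)=\beta(c\otimes-)$ and is strictly unital. The cone of $\cA(X,Y)\to\cA^{dg}(X,Y)$ is obtained by letting $\varphi$ also take a value on the empty word at $X.$ Its differential is
\[
(d\varphi)(c)=\sum\beta(\varphi(c')\otimes c'')-(-1)^{|\varphi|}\varphi(bc),
\]
where now $c'$ and $c''$ may be empty. Put $e=s1_X.$ Then $b(e\otimes c)=c-e\otimes bc$ for non-empty $c,$ and $\beta(x\otimes e)=-(-1)^{|x|}x.$ It follows that $(h\varphi)(c)=(-1)^{|\varphi|}\varphi(e\otimes c)$ is a contracting homotopy.

Apart from Proposition \ref{yoneda}, Section \ref{main} used the field only to see that the acyclic complex $K/K'$ in Lemma \ref{module} is contractible. If $\cC$ is semi-free, then so is $K/K',$ and the conclusion still holds. Thus Lemma \ref{shrink} holds for all pre-categories over $k,$ while Theorem \ref{iota} and Lemma \ref{factor} hold for semi-free $\cC.$ The target $\cA$ in Lemma \ref{factor} remains arbitrary.

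Surjectivity now follows from the chain
\[
\cC\longleftarrow\cC^{\circ}\longleftarrow\wt{\cC^{\circ}}\longrightarrow\cD(\wt{\cC^{\circ}}).
\]
For injectivity, take a chain of small pre-categories $\cC_i$ as in Subsection \ref{proof}. For each functor $F:\cC_i\to\cC_j$ of the chain, Lemma \ref{resolve} lifts $F\pi$ to a quasi-equivalence $\wt\cC_i\to\wt\cC_j.$ Lemma \ref{factor} then gives a DG quasi-equivalence $\cD(\wt\cC_i)\to\cD(\wt\cC_j).$ It remains to join a small $\Ai$-category $\cA$ to $\cD(\wt\cA).$ For weak and for strict identities respectively, this is done by
\[
\cA\longleftarrow\wt\cA\longrightarrow\cD(\wt\cA)
\qquad\text{and}\qquad
\cA\longrightarrow\cA^{dg}\longleftarrow\cD(\wt\cA).
\]
The last arrow comes from Lemma \ref{factor}, applied to $\wt\cA\to\cA\to\cA^{dg}.$ \qed

\end{document}
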